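\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tD}{\tilde{\mathcal{D}}}
\newcommand{\np}{\mathfrak{n}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\grad}{grad}
\numberwithin{equation}{section}

\title{A Short Proof of the Finster--Kraus Estimate \\ for the Witten Spinor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finster and Kraus bounded a weighted $L^2$-norm of the Witten spinor of an
asymptotically Schwarzschild manifold in terms of the spectral gap of the Dirac operator
on a conformal compactification. We deduce their estimate, in every dimension and with
an explicit constant, from one inversion of the Dirac operator and the theorem of
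Pythagoras. Their Green's function identity follows by integration by parts.
\end{abstract}

\section{Introduction}
The spinor proof of the positive mass theorem~\cite{W, PT, Ba} controls the derivative of
the Witten spinor by the mass. For curvature estimates one also needs to control the spinor
itself, without knowing the interior of the manifold. Finster and Kraus~\cite{FK} showed that
for a Schwarzschild end one spectral invariant suffices, and their estimate was applied to
curvature in~\cite{F}. Its proof, which is also the one outlined in the survey~\cite{FN},
goes through a renormalized product of Green's functions, higher order Sobolev estimates,
explicit kernels on the sphere and a partial wave expansion. Our purpose is to give a proof
which needs none of these.

We first state the results in dimension three. Let~$(M^3,g)$ be complete with non-negative
scalar curvature, and suppose that the complement of a compact set~$K$ is the region
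$r=|x|>\rho$ of~$\R^3$ with the Schwarzschild metric $(1+\frac{m}{2r})^4 g_0$.
A Witten spinor is a solution of~$\D\psi=0$ which tends to a constant unit spinor~$\psi_0$
at infinity. As in~\cite{FK}, we pass to a metric~$\tilde g=\lambda^2 g$ of non-negative
scalar curvature, where~$\lambda$ equals one on~$K$ and is a function of~$r$ outside,
such that the region~$r\geq R$ becomes a punctured cap in a round sphere of
radius~$\sigma\leq R$. Filling in the puncture~$\np$ gives a closed manifold~$\bar M$ with
Dirac operator~$\tD$. The quantity to be estimated is
\[ E(\psi) \;=\; \int_K |\psi|^2\,dV + \int_{M\setminus K}
\Big|\psi-\Big(1+\frac{m}{2r}\Big)^{-2}\psi_0\Big|^2\,\lambda\,dV \:. \]
The following is~\cite[Theorem~1.1]{FK}, with a value for the constant.

\begin{Thm} \label{intro1}
Every Witten spinor satisfies
\[ E(\psi) \;\leq\; \frac{12\pi R^3}{\sigma^2\,\inf\spec(\tD^2)} \:. \]
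\end{Thm}

In~\cite{FK} the inequality is derived from an identity for the Green's functions~$G$
and~$G_\sigma$ of the squared Dirac operators on~$\bar M$ and on the sphere
(\cite[Theorem~1.2]{FK}). We do not use this identity, but it too has a short proof.

\begin{Thm} \label{intro2}
Let~$\psi_1,\ldots,\psi_N$ be Witten spinors whose limits form an orthonormal basis. Then
\begin{align*}
\sum_{i=1}^N E(\psi_i) \;=\;& 64\pi^2\sigma^4\,
\Tr \lim_{y\to\np}\big(G(\np,y)-G_\sigma(\np,y)\big) \\
&+ N\int_{r<R}\frac{2\sigma^2}{\sigma^2+r^2}\,d^3x
- N\int_{\rho<r<R}\Big(1+\frac{m}{2r}\Big)^2\lambda\,d^3x \:.
\end{align*}
\end{Thm}

Both theorems will be proved in all dimensions~$n\geq3$. Section~\ref{sec2} fixes the
setting. In Section~\ref{sec3} we write the Witten spinor on~$\bar M$ as a cut-off model
spinor plus a smooth spinor~$\xi$, for which~$\tD\xi$ is explicit. The main observation is
that the error made by cutting off is orthogonal to the deviation of~$\psi$ from the model,
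so that $E(\psi)\leq\|\xi\|^2$. The estimate is then the definition of the spectral gap
(Section~\ref{sec4}). In Section~\ref{sec5} we prove the identity, for each Witten spinor
separately.

The ingredients have precedents. The construction of~$\xi$ is the one used by Ammann and
Humbert~\cite[Lemma~2.1]{AH} for the Dirac Green's function. Closest to our argument is the
proof of~\cite[Lemma~4.2]{F}, where Finster applies the spectral gap to the same cut-off
spinor on the way to a pointwise bound; for the weighted estimate he quotes~\cite{FK}.
One could pass from his inequality to that estimate by the triangle inequality. This leaves an
additive error, and to remove it one needs upper bounds for the conformal factor in the
transition region and for the lowest eigenvalue. Orthogonality makes both unnecessary.
The orthogonality itself is the lowest mode of the partial wave argument
in~\cite[Lemma~7.3]{FK}, here obtained by taking a spherical mean.

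The function~$\lambda$ constructed in~\cite{FK} is spherically symmetric, and the proof
there relies on this. For that reason harmonically flat ends were left open. In
Section~\ref{sec6}, a supplement which the rest of the paper does not use, we extend the
estimate to such ends and to non-symmetric~$\lambda$.

\section{The Compactified Manifold and its Dirac Operator} \label{sec2}
Throughout, $(M^n,g)$ is a complete connected spin manifold with~$n\geq3$ and scalar
curvature~$s\geq0$. The complement of a compact set~$K$ is identified with
$\{x\in\R^n : r=|x|>\rho\}$, where~$\rho>0$, and there
\[ g \;=\; u^{\frac{4}{n-2}}\,g_0 \:,\qquad u \;=\; 1+\frac{m}{2r^{n-2}}\:,\qquad m\geq0\:. \]
Here~$g_0$ is the Euclidean metric. The normalization in~\cite{FK} is~$m=2$.
We write~$\omega$ for the volume of the unit sphere~$S^{n-1}$, and our Laplacians are
$\Delta=\operatorname{div}\grad$. In stereographic coordinates, the sphere~$S^n_\sigma$ of
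radius~$\sigma$ minus its north pole~$\np$ carries the metric~$\mu_\sigma^2\,g_0$ with
\[ \mu_\sigma \;=\; \frac{2\sigma^2}{\sigma^2+r^2}\:. \]

\begin{Def} \label{defadm}
For a positive function~$\lambda\in C^\infty(M)$ put $\tilde g=\lambda^2g$ and
$\mu=\lambda\,u^{\frac{2}{n-2}}$, so that $\tilde g=\mu^2g_0$ on the end.
We call~$\lambda$ {\bf admissible}, with parameters $0<\sigma\leq R$ and~$R>\rho$, if
\begin{description}
\item[(i)] $\lambda=1$ on~$K$,
\item[(ii)] $\mu=\mu_\sigma$ for~$r\geq R$,
\item[(iii)] $\tilde g$ has non-negative scalar curvature.
\end{description}
We call it {\bf radial} if on the end it depends only on~$r$.
\end{Def}
The weights of~\cite[Lemma~2.2]{FK} are admissible and radial, and they satisfy
\begin{equation} \label{scaling}
R \;\leq\; c(n)\,(\rho+1)\:.
\end{equation}
Our proofs do not depend on how~$\lambda$ is constructed. For completeness we show that such
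functions exist, by rounding off a minimum as in~\cite{FK}.

\begin{Lemma} \label{exist}
There is a radial admissible function. If~$m=2$, one can take $\sigma=16(\rho+1)$
and~$R=2\sigma$.
\end{Lemma}
\begin{proof}
Choose~$\sigma>2\rho$ with $|u-1|\leq\frac18$ for~$r\geq\sigma/2$. The end is scalar flat,
so a metric~$v^{4/(n-2)}g$ on it has non-negative scalar curvature if and only if
$\Delta_gv\leq0$. This applies to $v=\mu_\sigma^{(n-2)/2}/u$, which gives the round metric.
Moreover, $v\geq\frac89\sqrt{8/5}>1.1$ at~$r=\sigma/2$, and $v\leq\frac87\sqrt{2/5}<0.9$
for~$r\geq2\sigma$. Let~$f$ be smooth, concave and non-decreasing, with $f(t)=\min(t,1)$
outside~$[0.9,1.1]$. Then $\Delta_gf(v)=f'(v)\Delta_gv+f''(v)|dv|^2\leq0$. Put
$\lambda=f(v)^{2/(n-2)}$ for~$r\geq\sigma/2$ and~$\lambda=1$ elsewhere.
\end{proof}

Fix an admissible~$\lambda$. By~(ii), $\tilde g$ extends to the closed manifold
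$\bar M=M\cup\{\np\}$, which shares the cap $C=\{r\geq R\}\cup\{\np\}$ with~$S^n_\sigma$.
The spin structure extends too, because the end is simply connected. We denote the volume
elements of~$g$, $\tilde g$, $g_0$ by~$dV$, $d\tilde V$, $d^nx$, and the norm
of~$L^2(\bar M)$ by~$\|\cdot\|$. The spinor bundle has rank~$N=2^{[n/2]}$. Nothing changes if
one takes several copies of it, as in~\cite[Theorem~1.2]{FK}, where~$n=3$ and~$N=4$.

We need two standard facts. First, the spinor bundles of conformal metrics can be identified
isometrically in such a way that~\cite{H}
\begin{equation} \label{conf}
\tD\big(\lambda^{-\frac{n-1}{2}}\psi\big) \;=\; \lambda^{-\frac{n+1}{2}}\,\D\psi\:.
\end{equation}
Using this for~$g_0$ as well, we regard spinors on the end as $\mathbb{C}^N$-valued functions.
Second, $\D^2=\nabla^*\nabla+s/4$ on every spin manifold (the Lichnerowicz formula).
By~(iii), a spinor in the kernel of~$\tD$ on~$\bar M$ is thus parallel and vanishes on~$C$,
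so it is zero. As~$\tD$ is elliptic and self-adjoint, it follows that it is bijective on smooth
spinors (see~\cite[Chapter~III]{LM}), and
\begin{equation} \label{gap}
\|\xi\|^2 \;\leq\; \frac{1}{\Lambda}\,\|\tD\xi\|^2 \:,\qquad
\Lambda \;:=\; \inf\spec(\tD^2) \;>\;0\:.
\end{equation}

\section{The Witten Spinor and its Regular Part} \label{sec3}
\begin{Def}
Let~$\psi_0\in\mathbb{C}^N$ be a unit vector. A {\bf Witten spinor} with limit~$\psi_0$ is a
solution of~$\D\psi=0$ on~$M$ with $\psi\to\psi_0$ as~$r\to\infty$. On the end we define its
{\bf deviation} $\delta\psi=\psi-u^{-\frac{n-1}{n-2}}\psi_0$, and we set
\[ E(\psi) \;=\; \int_K|\psi|^2\,dV+\int_{M\setminus K}|\delta\psi|^2\,\lambda\,dV\:. \]
\end{Def}

Let~$\chi(r)$ be a smooth function which vanishes on a neighborhood of~$\{r\leq R\}$ and equals
one for large~$r$; we extend it by zero to~$K$. By~\eqref{conf}, the spinor
$\Theta=\mu^{-\frac{n-1}{2}}\psi_0$ solves~$\tD\Theta=0$ on the end. Hence on~$M$ we have
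$\tD(\chi\Theta)=\grad\chi\cdot\Theta$, with gradient and Clifford product taken
for~$\tilde g$. The right side vanishes near~$\np$, so there is a smooth spinor~$\xi$
on~$\bar M$ with
\begin{equation} \label{xi}
\tD\xi \;=\; -\grad\chi\cdot\Theta\:.
\end{equation}

\begin{Lemma} \label{witten}
The unique Witten spinor with limit~$\psi_0$ is
$\psi=\lambda^{\frac{n-1}{2}}(\chi\Theta+\xi)$. The function
$h=u^{\frac{n-1}{n-2}}\,\delta\psi$ has mean zero on every sphere~$r=\mathrm{const}>\rho$.
\end{Lemma}
\begin{proof}
The given spinor solves~$\D\psi=0$ by~\eqref{conf} and~\eqref{xi}. We have
$\lambda^{\frac{n-1}{2}}\Theta=u^{-\frac{n-1}{n-2}}\psi_0$. Since~$\xi$ is bounded and
$\lambda=\mathcal{O}(r^{-2})$, it follows that $\delta\psi=\mathcal{O}(r^{1-n})$, and in
particular~$\psi\to\psi_0$. If~$\varphi$ is the difference of two solutions, then~$|\varphi|^2$
is subharmonic by the Lichnerowicz formula and tends to zero, so~$\varphi=0$.

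By~\eqref{conf}, $h$ solves the Euclidean Dirac equation, so its components are harmonic
functions. Its spherical mean therefore has the form~$a+b\,r^{2-n}$, and
$h=\mathcal{O}(r^{1-n})$ forces~$a=b=0$.
\end{proof}

On~$K$ we have~$\xi=\psi$, and on the end
$\xi=\mu^{-\frac{n-1}{2}}\big(h+(1-\chi)\psi_0\big)$. Inserting
$dV=u^{\frac{2n}{n-2}}d^nx$ and $d\tilde V=\mu^nd^nx$, we get
\begin{align}
E(\psi) &\;=\; \int_K|\psi|^2\,dV+\int_{r>\rho}|h|^2\,\mu\,d^nx\:, \label{Eh} \\
\|\xi\|^2 &\;=\; \int_K|\psi|^2\,dV+\int_{r>\rho}\big|h+(1-\chi)\psi_0\big|^2\,\mu\,d^nx\:.
\label{xih}
\end{align}

\section{The Weighted $L^2$-Estimate} \label{sec4}
\begin{Thm} \label{main}
If~$\lambda$ is admissible and radial, every Witten spinor satisfies
\[ \int_K|\psi|^2\,dV+\int_{M\setminus K}|\delta\psi|^2\,\lambda\,dV
\;\leq\; \frac{n\,\omega\,R^n}{\sigma^2\,\inf\spec(\tD^2)}\:. \]
\end{Thm}
\begin{proof}
On each sphere, $\chi$ and~$\mu$ are constant and~$h$ has mean zero. So the mixed term
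in~\eqref{xih} vanishes, and
\[ \|\xi\|^2 \;=\; E(\psi)+\int_{r>\rho}(1-\chi)^2\mu\,d^nx \;\geq\; E(\psi)\:. \]
On the other hand, $1/\mu\leq r^2/\sigma^2$ for~$r\geq R$. Thus~\eqref{gap} and~\eqref{xi} give
\begin{equation} \label{xibound}
\|\xi\|^2 \;\leq\; \frac1\Lambda\int_{r>R}\frac{\chi'(r)^2}{\mu}\,d^nx
\;\leq\; \frac{\omega}{\sigma^2\Lambda}\int_R^\infty\chi'(r)^2\,r^{n+1}\,dr\:.
\end{equation}
Any fixed cut-off function of~$r/R$ makes the last integral a constant times~$R^n$.
For the stated constant, take $\chi'=\beta\,r^{-n-1}/I$, where
$\beta\in C_0^\infty((R,\infty))$, $0\leq\beta\leq1$ and $I=\int\beta\,r^{-n-1}dr>0$.
The integral is then at most~$1/I$, which tends to~$nR^n$ as~$\beta\nearrow1$.
\end{proof}

For Witten spinors~$\psi_1,\ldots,\psi_N$ with orthonormal limits, \cite{FK} also considers
the endomorphisms $\Pi=\sum_i\langle\psi_i,\cdot\,\rangle\psi_i$ and
$\delta\Pi=\sum_i\langle\delta\psi_i,\cdot\,\rangle\delta\psi_i$. Their pointwise operator norms
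satisfy $|\Pi|\leq\sum_i|\psi_i|^2$ and $|\delta\Pi|\leq\sum_i|\delta\psi_i|^2$.
We have therefore proved Corollary~7.6 and Theorem~7.5 of~\cite{FK}:

\begin{Corollary} \label{cor}
Let~$\lambda$ be admissible and radial, and assume~\eqref{scaling}. Then both~$E(\psi)$ and
$\int_K|\Pi|\,dV+\int_{M\setminus K}|\delta\Pi|\,\lambda\,dV$ are at most
\[ c\;\frac{(\rho+1)^n}{\sigma^2\,\inf\spec(\tD^2)}\:, \]
where~$c$ depends only on~$n$.
\end{Corollary}
For~$n=3$ we have~$n\omega=12\pi$, and Theorem~\ref{main} becomes Theorem~\ref{intro1}.

\section{The Green's Function at the Pole} \label{sec5}
We turn to the identity. The Dirac operator and the volume element of~$S^n_\sigma$ will also be
written~$\tD$ and~$d\tilde V$. For a spinor~$e$ in the fiber~$\Sigma_\np$, the Green's
functions~$G(\cdot,\np)e$ and~$G_\sigma(\cdot,\np)e$ are the unique distributional solutions of
$\tD^2\Gamma=e\,\delta_\np$ on~$\bar M$ and~$S^n_\sigma$. They are smooth away from~$\np$,
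and we shall need no formula for either. Cut-off formulas for the constant term of a Green's
function are known for scalar operators; see~\cite{HH}.

The spinor $\Theta_\sigma=\mu_\sigma^{-\frac{n-1}{2}}\psi_0$ is integrable on~$S^n_\sigma$
and agrees with~$\Theta$ on~$C$. We first recall the standard computation of its pole
(compare~\cite[Section~3]{FK}).

\begin{Lemma} \label{pole}
There is a unitary map $\mathbb{C}^N\to\Sigma_\np$, $\psi_0\mapsto e$, such that
\[ \tD\Theta_\sigma \;=\; \kappa\,e\,\delta_\np \qquad\text{with}\qquad
\kappa \;=\; \omega\,(2\sigma^2)^{\frac{n-1}{2}}\:. \]
\end{Lemma}
\begin{proof}
Fix a unit vector~$z\in\R^n$ and put~$\hat x=x/r$. The inversion~$x\mapsto x/r^2$, followed by
the reflection in~$z^\perp$, is an oriented conformal chart at~$\np$. Its differential
is~$r^{-2}$ times the product of the reflections in~$z^\perp$ and~$\hat x^\perp$.
Hence, on passing to this chart, the components of a spinor are multiplied by the Clifford
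product~$\pm z\cdot\hat x$. In particular, $-\hat x\cdot\psi_0$ has the constant
components~$\pm z\cdot\psi_0$. It thus has a limit~$e$ at~$\np$, which depends unitarily
on~$\psi_0$. Since~$\tD\Theta_\sigma=0$ away from~$\np$, Green's formula gives for every
smooth spinor~$\varphi$
\[ \int_{r<t}\langle\Theta_\sigma,\tD\varphi\rangle\,d\tilde V
\;=\; \big(t^2\mu_\sigma(t)\big)^{\frac{n-1}{2}}
\int_{S^{n-1}}\langle-\hat x\cdot\psi_0,\varphi(t\hat x)\rangle\,d\hat x\:. \]
As~$t\to\infty$, this tends to~$\kappa\,\langle e,\varphi(\np)\rangle$.
\end{proof}

\begin{Thm} \label{identity}
Let~$\lambda$ be admissible and radial. The limit
$A=\lim_{y\to\np}\big(G(y,\np)-G_\sigma(y,\np)\big)$ exists, and every Witten spinor satisfies
\[ E(\psi) \;=\; \kappa^2\,\langle e,Ae\rangle+\alpha\:,\qquad
\alpha \;=\; \int_{r<R}\mu_\sigma\,d^nx-\int_{\rho<r<R}\mu\,d^nx\:. \]
\end{Thm}
\begin{proof}
Put $\Psi=\chi\Theta+\xi$. By~\eqref{xi} and Lemma~\ref{pole},
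$\tD\Psi=\kappa\,e\,\delta_\np$ on~$\bar M$. As~$\tD$ is injective on both manifolds, the spinors
$\Gamma=\kappa\,G(\cdot,\np)e$ and $\Gamma_\sigma=\kappa\,G_\sigma(\cdot,\np)e$ satisfy
$\tD\Gamma=\Psi$ and $\tD\Gamma_\sigma=\Theta_\sigma$. The spinor
\[ F \;:=\; \tD(\chi\Gamma_\sigma) \;=\; \chi\Theta+\grad\chi\cdot\Gamma_\sigma \]
is integrable and is supported in the interior of~$C$. Since~$\Psi-F$ is smooth, elliptic
regularity shows that $\Gamma-\chi\Gamma_\sigma$ is smooth on~$\bar M$. So~$A$ exists, and the
value of this spinor at~$\np$ is~$\kappa Ae$.

We test the equation for~$\Psi$ against $\Gamma-\chi\Gamma_\sigma$, and the equation
for~$\Theta_\sigma$ against $(1-\chi)\Gamma_\sigma$. We also test the definition of~$F$
against~$\Psi-\Theta$, which is smooth on~$C$ and solves the Dirac equation there. This gives
\begin{align*}
\int_{\bar M}\langle\Psi,\Psi-F\rangle\,d\tilde V &\;=\; \kappa^2\,\langle e,Ae\rangle\:, \\
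\int_{S^n_\sigma}\langle\Theta_\sigma,\Theta_\sigma-F\rangle\,d\tilde V &\;=\; 0\:, \\
\int_C\langle\Psi-\Theta,F\rangle\,d\tilde V &\;=\; 0\:.
\end{align*}
Subtract the second line from the first and add the third. Then~$F$ cancels:
\[ \kappa^2\langle e,Ae\rangle \;=\; \int_{\bar M\setminus C}|\Psi|^2\,d\tilde V
+\int_C\big(|\Psi|^2-|\Theta|^2\big)\,d\tilde V-\int_{r<R}\mu_\sigma\,d^nx\:. \]
On the end, $|\Psi|^2d\tilde V=|\psi_0+h|^2\mu\,d^nx$ and $|\Theta|^2d\tilde V=\mu\,d^nx$.
The mixed term again vanishes by Lemma~\ref{witten}, so by~\eqref{Eh} the right side
equals~$E(\psi)-\alpha$.
\end{proof}

In particular~$\langle e,Ae\rangle$ is always real, so~$A$ is Hermitian. Summing over an
orthonormal basis and using $G(\np,y)=G(y,\np)^*$, and likewise for~$G_\sigma$, we obtain
\[ \sum_{i=1}^N E(\psi_i) \;=\; \omega^2(2\sigma^2)^{n-1}\,
\Tr\lim_{y\to\np}\big(G(\np,y)-G_\sigma(\np,y)\big)+N\alpha\:. \]
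This is~\cite[Corollary~7.4]{FK}, and for~$n=3$ it is Theorem~\ref{intro2}.

\section{Estimates without Spherical Symmetry} \label{sec6}
Section~\ref{sec3} and the bound~\eqref{xibound} use neither the symmetry of~$\lambda$ nor the
special form of~$u$. This allows two extensions. The end is called {\em harmonically flat}
if~$u$ is any positive harmonic function tending to one. After enlarging~$K$, one has
$|u-1|\leq\frac18$ on the whole end.

\begin{Corollary}
Suppose that the end is harmonically flat with~$|u-1|\leq\frac18$. Then the construction of
Lemma~\ref{exist} gives an admissible~$\lambda$, for which
$E(\psi)\leq 2n\omega R^n/(\sigma^2\Lambda)$.
\end{Corollary}
\begin{proof}
Admissibility is proved as before. The function~$\mu^{(n-2)/2}$ equals either~$u$
or~$u\,f(b/u)$, where $b=\mu_\sigma^{(n-2)/2}$ is radial. For fixed~$b$, the expression
$u\,f(b/u)$ is non-decreasing in~$u$, while~$f(b/u)$ is non-increasing. Hence on each sphere
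$\max\mu/\min\mu\leq(9/7)^2<2$. Replace~$\mu$ by its minimum over each sphere in~\eqref{xih}.
The mixed term then vanishes, and comparison with~\eqref{Eh} gives $E(\psi)\leq2\|\xi\|^2$.
Now use~\eqref{xibound} as before.
\end{proof}

\begin{Thm}
For a Schwarzschild end and any admissible~$\lambda$, one has
$E(\psi)\leq c(n)\,R^n/(\sigma^2\Lambda)$. In particular, Corollary~\ref{cor} holds without the
assumption that~$\lambda$ is radial.
\end{Thm}
\begin{proof}
Let~$c$ denote constants depending only on~$n$. Choose~$\chi$ to vanish for~$r\leq2R$. The mixed
term in~\eqref{xih} still vanishes for~$r\geq R$, and for~$r<R$ we use
$|h|^2\leq2|h+\psi_0|^2+2$. This gives
\[ E(\psi) \;\leq\; 2\|\xi\|^2+2\int_{\rho<r<R}\mu\,d^nx\:,\qquad
\|\xi\|^2 \;\geq\; \int_{R<r<2R}\mu_\sigma\,d^nx \;\geq\; \frac{\sigma^2R^{n-2}}{c}\:. \]
In view of~\eqref{xibound}, it suffices to show that
\begin{equation} \label{annulus}
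\int_{\rho<r<R}\mu\,d^nx \;\leq\; c\,\sigma^2R^{n-2}\:.
\end{equation}

Put $v=\lambda^{(n-2)/2}$ and $w=uv=\mu^{(n-2)/2}$. By~(iii), $w$ is superharmonic for the
Euclidean metric. Moreover, $w\to u(\rho)$ as~$r\to\rho$, and
$r^{n-2}w\to a:=(2\sigma^2)^{(n-2)/2}$ as~$r\to\infty$. The minimum principle gives
$w\geq u(\rho)(\rho/r)^{n-2}$, and therefore $u(\rho)\leq a\rho^{2-n}$.
Since~$u'\leq0$, the Euclidean flux of~$w$ satisfies
\[ \int_{r=t}\partial_rw \;\leq\; u(t)\int_{r=t}\partial_rv
\;=\; \frac{1}{u(t)}\int_{K\cup\{r<t\}}\Delta_gv\,dV\:. \]
The right side tends to zero as~$t\searrow\rho$, because the derivatives of a smooth function
vanish almost everywhere on a level set. By the divergence theorem, the positive measure
$d\tau=-\Delta w\,d^nx/((n-2)\omega)$ on~$\{r>\rho\}$ thus has total mass at most~$a$.
The maximum principle now yields
\[ w(x) \;\leq\; a\,|x|^{2-n}+\int|x-y|^{2-n}\,d\tau(y)\qquad(|x|>\rho)\:, \]
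since the difference of the two sides is harmonic and has the right sign at~$r=\rho$ and at
infinity. For every~$y$ we have $\int_{r<R}|x-y|^{1-n}d^nx\leq\omega R$. So Minkowski's
inequality with exponent $p=\frac{n-1}{n-2}$ gives
\[ \int_{\rho<r<R}\mu^{\frac{n-1}{2}}\,d^nx \;=\; \int_{\rho<r<R}w^p\,d^nx
\;\leq\; (2a)^p\,\omega R \;=\; c\,\sigma^{n-1}R\:, \]
and~\eqref{annulus} follows from H\"older's inequality.
\end{proof}

\end{document}
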